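\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Hc}{{\cal H}}
\newcommand{\cl}{{\rm cl}}

\begin{document}

\begin{center}
{\Large \bf Secular effects on inflation from the complete\\[2mm] one-loop evolution equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We examine whether loops of massless modes can have a cumulative effect on the expansion of a flat FRW universe. Earlier answers rest on a derivative expansion, on first order in Newton's constant, or on a linearization around de Sitter space. Here the renormalized semiclassical Einstein equation for $N$ massless minimally coupled fields is kept complete, with its non-linear, non-local and higher derivative terms. We show that the non-local term is driven only by the time derivative of the scalar curvature. We then prove that the equation has solutions free of runaways for all times, along histories made of inflation, radiation, matter and a final cosmological constant. It suffices that $NGH^2$ be small during inflation, however long the different eras last. With a positive cosmological constant every such solution converges exponentially to de Sitter space, so there is no secular slowing down. In a matter dominated universe a permanent effect does survive: the ratio of $H^2$ to its classical value tends to $(1-NGH_I^2/4\pi)^{-1}$, where $H_I$ is the inflationary rate.
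\end{abstract}

\section{Introduction}

Loop corrections to the Friedmann equation come with the factor $GH^2$. For inflation at $H\sim10^{13}$ GeV this is of order $10^{-12}$, and it has been falling ever since. At any one time the classical equation is therefore extremely accurate.

This does not settle the matter. Massless modes make the corrected equation non-local in time, so a small term can accumulate, and after $1/GH^2$ e-folds an expansion in $G$ says nothing. The corrections also contain more derivatives than Einstein's equations. They bring in solutions that run away in a Planck time \cite{Hor}, and it is not obvious that any solution stays close to the classical one for ever.

Cabrer and Espriu \cite{CE}, continuing \cite{EMV}, inserted the classical solution in an approximate form of the logarithmic terms of the effective action. They found a secular decrease of the expansion rate in de Sitter space, and a much smaller effect, apparently of the opposite sign, in a matter dominated universe. Direct calculations at first order in $G$ give instead a constant shift of the de Sitter rate \cite{Ford,Cin}. P\'erez-Nadal, Roura and Verdaguer \cite{PRV} showed, perturbatively and for weakly non-conformal fields, that the local terms growing as $\ln a$ cancel against the non-local ones. Linear stability is studied in \cite{FPRV} and the references there, and the non-local equations at second order in the curvature in \cite{DE}. For the matter era, Sahni \cite{Sah} noticed that relic gravitons track the background (see also \cite{Abr}). Glavan, Prokopec and Prymidis \cite{GPP} computed the renormalized energy fraction of a test scalar field, $GH_I^2/4\pi$.

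Less is known about the equation itself. Maximal solutions have been constructed for conformal coupling, where the higher derivatives can be removed \cite{PS}. For general coupling, Meda, Pinamonti and Siemssen \cite{MPS} obtained solutions for short times by inverting the logarithmic operator, an idea that we also use. Long times have been studied for special states that make the equation local \cite{GRS}, and in the linearization around flat space \cite{Gal}. We know of no published result that controls the non-linear, non-local equation for minimally coupled fields at all times. That is what we provide here.

In section \ref{eom} we derive the evolution equation and state the existence result. Sections \ref{matter} and \ref{dS} give the late time behaviour in a matter dominated and in a de Sitter universe. The three results are proved in section \ref{solve}. Section \ref{classical} checks one of them against a classical picture.

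The metric is $ds^2=dt^2-a^2d\vec x^{\,2}=a^2(d\tau^2-d\vec x^{\,2})$. Dots and primes on functions denote derivatives in $t$ and $\tau$, and
\be
n=\ln a,\qquad H=\dot a/a,\qquad \Hc=aH,\qquad r=\dot H+2H^2=a''/a^3 ,
\ee
so that $6r$ is the scalar curvature. The $N$ fields are in the Bunch--Davies state of an early inflationary era,
\be
\phi_k''+2\Hc\phi_k'+k^2\phi_k=0,\qquad \sqrt{2k}\,a\phi_k\,e^{ik\tau}\to1\quad(\tau\to-\infty).\label{mode}
\ee
The ingredient we take from the literature is the renormalized trace of the stress tensor (see section 2 of \cite{MPS}). For each field, with energy density $\rho$ and pressure $P$,
\be
\rho-3P=-\frac12(\ddot\Phi+3H\dot\Phi)-\frac{A}{16\pi^2},\qquad A=\frac{r^2}{2}+\frac{H^4-H^2r}{15}.\label{trace}
\ee
Here $\Phi=\langle\phi^2\rangle$ is given by the usual adiabatic subtraction \cite{PT},
\be
\Phi=\frac1{2\pi^2}\lim_{k_c\to\infty}\Big[\int^{k_c}k^2|\phi_k|^2dk-\frac{k_c^2}{4a^2}-\frac r4\ln\frac{2k_c}{a\mu}\Big].\label{Phi}
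\ee
The infrared divergence of $\Phi$ is a constant and drops out of $\dot\Phi$. The coupling of the $R^2$ term, including the $\nabla^2R$ part of the anomaly, is absorbed in $\mu$. The energy density follows from the conservation law $\partial_n(a^4\rho)=a^4(\rho-3P)$, with $a^4\rho\to0$ in the past.

For scalars the semiclassical equation is the leading order in $1/N$ at fixed $NG$ \cite{HH}. Each graviton helicity also obeys (\ref{mode}) \cite{FP}, so gravitons count as $N=2$ in the mean field approximation that keeps only these modes. Photons and other conformal fields change only $\mu$ and the coefficients of $A$. The proofs work for any fixed quadratic form $A$ in $r$ and $H^2$.

\section{\label{eom}The evolution equation with the complete non-local term}

Let $S(n)$ be $4\pi G(\rho-3P)/3$ for the classical matter, vacuum energy included. The trace of Einstein's equations is
\be
r=S-\dot y-3Hy-\lambda A,\qquad y=8\pi^2\lambda\dot\Phi,\qquad \lambda=\frac{NG}{12\pi}.\label{einstein}
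\ee
If $H$ is bounded in the past, this equation and the conservation law imply the Friedmann equation.

To compute $y$ we use bilinear variables, as in \cite{ZS},
\be
E=a^2\Big(k|\phi_k|^2+\frac{|\phi_k'|^2}{k}\Big),\quad X=a^2\Big(k|\phi_k|^2-\frac{|\phi_k'|^2}{k}\Big),\quad Y=a^2(|\phi_k|^2)'.
\ee
They satisfy $X^2+Y^2\le E^2$ and
\be
E'=2\Hc X,\qquad X'=2\Hc E+2kY,\qquad Y'=-2kX,\label{EXY}
\ee
and they tend to $(1,0,0)$ in the past. Put $u=kY+\Hc$ and $J=\int_{-\infty}^\tau\Hc'u\,d\tau$. Then $u'=\Hc'-2k^2X$, and the first equation integrates to $k^2(E-1)=\Hc^2/2-\Hc u+J$. Differentiating $u$ again gives
\be
u''+4k^2u=s+4\Hc(\Hc u-J),\qquad s=\Hc''-2\Hc^3=a^3\dot r .\label{ueq}
\ee
The only source of $u$ is thus the variation of the curvature. The derivative of (\ref{Phi}) is
\be
y=\lambda\Big(Hr+\frac{M}{a^3}\Big),\qquad M=\lim_{k_c\to\infty}\Big[4\int_0^{k_c}ku\,dk-s\ln\frac{2k_c}{a\mu}\Big],\label{yM}
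\ee
and (\ref{einstein}) becomes
\be
a^3(r-S)+\lambda\big(\dot M+Hs+a^3U\big)=0,\qquad U=\frac32r^2+\frac{14}{15}H^2r+\frac1{15}H^4 .\label{main}
\ee
No approximation has been made. The limit in (\ref{yM}) is taken in the sense of distributions, and we shall see that it exists.

We specify the classical matter through the rate $H_\cl(n)$ that it would produce by itself, so that $S=H_\cl\partial_nH_\cl+2H_\cl^2$. We take
\be
H_\cl=H_0\quad(n\le0),\qquad H_\cl^2=H_\Lambda^2+\frac{H_m^2}{a^3}+\frac{H_r^2}{a^4}\quad(n\ge1),
\ee
where any of $H_\Lambda,H_m,H_r$ may vanish. The transition is arbitrary, provided that $H_\cl$ is $C^3$ and non-increasing, that $S\ge0$, and that the first three $n$-derivatives of $H_\cl^2/H_0^2$ are bounded on $[0,1]$ by a fixed number $K\ge1$. The small parameter is
\be
g=2\lambda H_I^2=\frac{NGH_I^2}{6\pi},\qquad\hbox{where}\quad H_I^2+\frac{119}{30}\lambda H_I^4=H_0^2 .
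\ee

Runaways are usually avoided by reducing the order of the equation \cite{SFW}. We leave the equation as it is and restrict the solutions instead. Define $f$ by $r=S+fH^2$. Since $r=\frac12\partial_nH^2+2H^2$, a history with $H$ bounded in the past is determined by $f$:
\be
H^2(n)=2\int_{-\infty}^ndn'\,S(n')\exp\Big[-\int_{n'}^n(4-2f)\Big].\label{Hf}
\ee
Let $\|h\|_n$ be the $L^2(dn)$ norm of $h$ on $[n-1,n+1]$, and set
\be
\kappa(n)=\max_{n'\le n}\,(aH_\cl)(n'),\qquad Q_\cl=\frac{\kappa}{aH_\cl},\qquad W=Q_\cl^{7/4}.
\ee
We call a history {\em regular} if
\be
\|f\|_n\le\frac1{100},\qquad \|\partial_nf\|_n\le KW(n)\qquad\hbox{for all } n.\label{regular}
\ee
In a long de Sitter era $W=1$, and (\ref{regular}) asks that the correction be moderate and not vary much faster than the expansion. At other times $W$ leaves room for the oscillations of modes that have re-entered the horizon. Nothing is assumed about $H/H_\cl$. A slow drift over arbitrarily many e-folds of deceleration is allowed, and so is a drift of the de Sitter rate of up to a few parts in a thousand, far above its nominal size $g$.

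\medskip\noindent{\bf Result 1.} {\em There are $g_0>0$ and $C$, depending only on $K$ and $\lambda\mu^2$, such that for $g\le g_0$ equation (\ref{main}) has a regular solution for $-\infty<t<\infty$. Every regular solution satisfies, for all $n$,
\be
\|f\|_n\le Cg|\ln g|,\qquad \|\partial_nf\|_n\le C\sqrt g\,W,\qquad \Big|\ln\frac H{H_\cl}\Big|\le Cg|\ln g|\,(1+N_r).\label{res1}
\ee
Here $N_r$ is the number of e-folds during which radiation gives more than half of $H_\cl^2$.}\medskip

The constants do not depend on $H_\Lambda$, $H_m$ or $H_r$. The scale factor is $C^2$, and by (\ref{einstein}) the stress tensor is continuous, so Einstein's equations hold pointwise. From now on $g\le g_0$.

\section{\label{matter}One-loop effects in a matter dominated universe}

Let $H_\Lambda=0$ and $H_m>0$. Then $\tau\to\infty$, and we use $x=\ln\tau$ together with
\be
\nu=\tau\Hc,\qquad\theta=-\tau ay,\qquad\omega=\nu-\theta,\qquad\sigma=\tau^2a^2S .
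\ee
We have $\tau^2a^2r=\partial_x\nu-\nu+\nu^2$, and $S\propto a^{-3}$ for $n\ge1$. Equation (\ref{einstein}) therefore reads
\be
\partial_x\omega=\omega-\omega^2+\theta^2+\sigma-\lambda\tau^2a^2A,\qquad \partial_x\sigma=(2-\omega-\theta)\sigma .\label{planar}
\ee
All the non-locality is in $\theta$, and the term with $A$ dies away like $\lambda H^2$.

If $a\propto\tau^2$ exactly, a mode frozen during inflation is $c_kF(k\tau)$, where
\be
F(z)=\frac{3(\sin z-z\cos z)}{z^3},\qquad k^3|c_k|^2=\frac{H_I^2}2 .\label{F}
\ee
These modes give
\be
\theta=-4\lambda\tau\int k^2(|\phi_k|^2)'dk=-g\int_0^\infty\frac{dF^2}{dz}\,dz=g .\label{thetag}
\ee
With $\theta=g$ the system (\ref{planar}) has the fixed point $\nu=2$, $\sigma=2-3g$, at which $H^2/H_\cl^2=\nu^2/2\sigma$. This only identifies a candidate, because $\theta$ responds to the whole history. We shall prove that the candidate is reached.

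\medskip\noindent{\bf Result 2.} {\em If $H_\Lambda=0$ and $H_m>0$, every regular solution satisfies}
\be
\lim_{t\to\infty}\frac{H^2}{H_\cl^2}=\frac1{1-\frac32g}=\Big(1-\frac{NGH_I^2}{4\pi}\Big)^{-1}.\label{res2}
\ee

Both rates are taken at the same value of $a$, that is, at the same matter density. The expansion is enhanced, as suggested in \cite{CE}, but the effect is set by the inflationary scale and does not decay. Its first order in $G$ is the test field result of \cite{GPP}. Formula (\ref{res2}) has no further corrections within the semiclassical theory, and it does not depend on $\mu$ or on how inflation ended.

\section{\label{dS}One-loop effects in a de Sitter universe}

In \cite{CE} the logarithm acts on the cosmological constant and produces a term growing with $\ln a$. In (\ref{yM}) it acts on $s$, which vanishes in de Sitter space. For $S=2H_c^2$, with $H_c$ constant, there is thus an exact solution with $u=M=0$ and $H=H_*$, where
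\be
H_*^2+\frac{119}{30}\lambda H_*^4=H_c^2 .\label{Hstar}
\ee
This corresponds to the known energy density $-119H^4/960\pi^2$ per field \cite{GPP}, which checks our coefficients.

The question is what happens if the geometry and the state start far from this solution. The departure of each mode from it is measured by
\be
v=\Big(E-1-\frac{\Hc^2}{2k^2},\;X-\frac{\Hc'}{2k^2},\;Y+\frac{\Hc}{k}\Big)=\frac1{k^2}\Big(J-\Hc u,\;-\frac{u'}2,\;ku\Big).\label{v}
\ee
By substitution, $v$ obeys the system (\ref{EXY}) with the source $-s/2k^2$ added to its second equation. From this we shall find that the memory fades exponentially.

\medskip\noindent{\bf Result 3.} {\em Every regular solution has $H=H_I+O(a^{3/4})$ as $a\to0$. If $H_\Lambda>0$, every regular solution has
\be
H=H_*+O(a^{-3/4})\qquad\hbox{as } t\to\infty,\label{res3}
\ee
with $H_*$ given by (\ref{Hstar}) for $H_c=H_\Lambda$. If $H_\cl$ is constant, de Sitter space is the only regular solution.}\medskip

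In particular $ae^{-H_*t}$ has a finite non-zero limit. The value $H_\Lambda$ can be anything up to $H_0$, so the result covers a second inflationary era as well as the present acceleration. The exponent $3/4$ is not meant to be optimal.

\section{\label{solve}Solving the evolution equation}

We write $h\lesssim w$ for $|h|\le Cw$, $h\asymp w$ for a two-sided bound, and $h=O_2(w)$ for $\|h\|_n\le Cw(n)$. The constants $C$ depend only on $K$ and $\lambda\mu^2$. Constants called $C'$ may depend on everything but the time. In the first two subsections $f$ is any function obeying (\ref{regular}), whether or not it solves (\ref{main}).

\subsection{The geometry of a regular history}

From (\ref{regular}), $|\int_{n'}^nf|\le(2+n-n')/100$. Hence (\ref{Hf}) gives $H\le2H_0$ always, and $H\asymp H_0$ for $n\le2$. For $n\ge1$ let $H_d^2$ be the integral (\ref{Hf}) with the constant $2H_\Lambda^2$ removed from $S$ at $n'>1$. Then, for $1\le n'\le n$,
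\be
H\asymp H_d+H_\Lambda,\qquad e^{-1.01(n-n')}\lesssim\frac{(aH_d)(n)}{(aH_d)(n')}\lesssim e^{-(n-n')/2}.\label{Hd}
\ee
The lower bound holds because the source is non-negative. The upper one holds because the dust source at $n'$ is $\lesssim H_d^2(n')$ and falls as $a^{-3}$, more slowly than the homogeneous solution.

It follows that $S,\partial_nS,\partial_n^2S\lesssim H^2$, that $H$ changes by a bounded factor in one e-fold, and that $H(n)\lesssim H(n')$ for $n\ge n'$. Also $\kappa\asymp\max_{n'\le n}\Hc$, and $\kappa\asymp H_0+aH_\Lambda$ for $n\ge1$. Summing geometric series, on any interval and for any fixed $q>0$,
\be
\int\Hc^q\,dn\lesssim\max\Hc^q .\label{geo}
\ee
Since $\partial_n\ln\Hc\ge f-1$, we have
\be
a(n')\lesssim a(n)\Big[\frac{\Hc(n)}{\Hc(n')}\Big]^{7/8}\qquad\hbox{if } n'\le n,\ \Hc(n')\ge\Hc(n).\label{aratio}
\ee
Put $Q=\kappa/\Hc$. Taking $n'$ at the maximum of $\Hc$ gives
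\be
\kappa\lesssim H_0\,a\,Q^{-7/8},\qquad\hbox{that is,}\qquad H\lesssim H_0Q^{-15/8}.\label{HQ}
\ee

Let $\xi$ be the classical value of $aH_d/H_0$, so that $\xi\lesssim e^{-n/2}$. The actual value differs from it by a factor of at most $Ce^{n/100}$, and hence lies between multiples of $\xi^{1.02}$ and $\xi^{0.98}$. By (\ref{Hd}), $Q_\cl^{0.98}\lesssim Q\lesssim Q_\cl^{1.02}$. Therefore $Q^{13/8}\lesssim W\lesssim Q^{29/16}$, and
\be
HW\lesssim H_0Q^{-1/16},\qquad HQ^{7/2}\lesssim H_0W .\label{HW}
\ee

Finally, (\ref{regular}) gives $r/H^2=O_2(1)$ and $\partial_n(r/H^2)=O_2(W)$. Thus $r\lesssim H^2W$ pointwise, and $s=O_2(\Hc^3W)$. Let $b=\Hc^2+|\Hc'|$. Using (\ref{geo}) and $W\lesssim(\kappa/\Hc)^{29/16}$ we obtain
\be
\int b\,d\tau\lesssim\kappa,\qquad \Xi\equiv\|s\|_{L^2(d\tau)}+\kappa^{1/2}\|s\|_{L^1(d\tau)}\lesssim\kappa^{5/2},\label{Xi}
\ee
where the integrals extend over the whole past of $n+1$.

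\subsection{Bounds on the non-local term}

The part of $M$ with most derivatives will be $Ls$, where $L$ is the retarded operator $\ln[\mu/(\partial_t+m)]$ with $m=200H_0$:
\be
Ls=\lim_{\epsilon\to0}\Big[\int^{t-\epsilon}\frac{e^{-m(t-t')}}{t-t'}\,s(t')\,dt'+(\ln\mu\epsilon+\gamma_E)\,s(t)\Big].\label{L}
\ee
The scale $m$ is auxiliary. On each window $|n-j|\le1$, with $j$ an integer, we freeze $\kappa=\kappa(j)$ and define $M_<$ and $M_>$ by
\be
M=Ls+M_<+M_>,\qquad M_<=4\int_0^\kappa ku\,dk=4\int_0^\kappa k^2Y\,dk+2\kappa^2\Hc .\label{split}
\ee
We shall show that
\begin{gather}
M_<,\ \partial_nM_<=O_2(H_0^2a^2\Hc),\qquad \partial_n^2M_<=O_2(H_0^2a^2\Hc W),\label{IR}\\
\|M_>\|_j+\|\partial_nM_>\|_j\lesssim\Hc^{-1/2}\kappa\,\Xi+\frac{H_0}{H}\sup_{n\le j}e^{-30(j-n)}\|s\|_n .\label{UV}
\end{gather}
The windows are then joined by a smooth partition of unity in $n$, which preserves these bounds.

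Both proofs use an elementary case of Kato's smoothing estimate \cite{Kato}. Suppose that $w'=-2ikw+\Sigma$, with initial value $w_0$. Plancherel's theorem applied to each term of Duhamel's formula gives
\be
\Big\|\int w\,dk\Big\|_{L^2(d\tau)}\lesssim\|w_0\|_{L^2(dk)}+\int\|\Sigma\|_{L^2(dk)}\,d\tau .\label{kato}
\ee

\paragraph{Long modes.} For a solution $\psi$ of the mode equation put $|\psi|_k^2=|\psi|^2+|\psi'|^2/k^2$, so that $E=ka^2|\phi_k|_k^2$. We need two facts.

(i) $|\psi|_k$ never increases, since $(|\psi|_k^2)'=-4\Hc|\psi'|^2/k^2$.

(ii) On an interval where $\Hc\lesssim k$, $a|\psi|_k$ is constant up to a bounded factor. Indeed $\chi=a\psi$ obeys $\chi''+(k^2-a^2r)\chi=0$, we have $|\chi|_k\asymp a|\psi|_k$, and $\int a^2|r|\,d\tau\lesssim k$ by (\ref{geo}).

They imply
\be
k^2E\lesssim H_0^2a^2\,(1+k/\Hc)^{-7/4}\qquad(k\le\kappa).\label{Ebound}
\ee
To see this, note that $E\lesssim1$ until the mode first leaves the horizon, by (ii). During that time (\ref{Ebound}) follows from (\ref{HQ}). At the crossing $k^2E/a^2\lesssim H_0^2$, and by (i) this remains true afterwards. If the mode has re-entered, and $n'$ is the last time at which $\Hc=k$, then (ii) gives $k^2E\lesssim H_0^2a^2(n')$, and we apply (\ref{aratio}).

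With $w_1=H_0^2a^2\Hc$, we deduce $\int_0^\kappa k^2E\,dk\lesssim w_1$ and $\|k^3E\|_{L^2(0,\kappa)}\lesssim w_1\Hc^{1/2}$. The combination $Z=X+iY$ obeys $Z'=-2ikZ+2\Hc E$. Applying (\ref{kato}) on the window,
\be
\int_0^\kappa k^3Z\,dk=O_2(w_1\Hc),\qquad \int_0^\kappa k^4Z\,dk=O_2(w_1\Hc\kappa).
\ee
The first two $\tau$-derivatives of $\int k^2Y$ are $-2\int k^3X$ and $-4\int k^3(\Hc E+kY)$. They are therefore $O_2(w_1\Hc)$ and $O_2(w_1\Hc\kappa)$. This gives (\ref{IR}) for the integral in (\ref{split}), because $Q\lesssim W$. The term $2\kappa^2\Hc$ satisfies (\ref{IR}) by (\ref{HQ}).

\paragraph{Short modes.} For $k\ge\kappa$ set $z=u+\Hc J/k^2+iu'/2k$ and $q=J/k$. Equation (\ref{ueq}) becomes
\be
z'=-2ikz+\frac{is}{2k}+\Sigma,\qquad \Sigma=\frac{\Hc'(J+\Hc u)}{k^2}+\frac{2i\Hc^2u}{k},\qquad q'=\frac{\Hc'u}k ,
\ee
and $|\Sigma|+|q'|\lesssim(b/k)(|z|+|q|)$. The first Born term, defined for all $k$, is
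\be
z_1=\frac i{2k}\int_{-\infty}^\tau e^{-2ik(\tau-\tau')}s(\tau')\,d\tau',\qquad u_1={\rm Re}\,z_1 .
\ee
By Gronwall's inequality and (\ref{Xi}), $|z|+|q|\lesssim|z_1|+\kappa^{-1}\int b\,|z_1|\,d\tau$. Using Plancherel's theorem for $z_1$, and writing $\|\cdot\|$ for the norm of $L^2(\kappa,\infty)$,
\be
k(|z|+|q|)\lesssim\|s\|_{L^1},\qquad \|kz\|+\|kq\|\lesssim\Xi,\qquad \int\|k^2\Sigma\|\,d\tau+\|k^2q\|\lesssim\kappa\,\Xi .\label{zb}
\ee
Now $u-u_1={\rm Re}(z-z_1)-\Hc q/k$ and $(u-u_1)'=2k\,{\rm Im}(z-z_1)$, and $z-z_1$ is sourced by $\Sigma$ alone. Let
\be
B=4\int_\kappa^\infty k(u-u_1)\,dk-4\int_0^\kappa ku_1\,dk .
\ee
For the first integral we use (\ref{zb}) and the Cauchy--Schwarz inequality, and for the second $|ku_1|\le\|s\|_{L^1}$. For both derivatives we use (\ref{kato}). The outcome is $B\lesssim\kappa^{1/2}\Xi$ and $\|B'\|_{L^2(d\tau)}\lesssim\kappa\,\Xi$, in agreement with (\ref{UV}).

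\paragraph{The logarithm.} We have $M=M_1+M_<+B$, where $M_1$ is (\ref{yM}) with $u_1$ in place of $u$. The $k$ integral in $M_1$ produces the kernel $[1-\cos2k_c(\tau-\tau')]/(\tau-\tau')$, so that
\be
M_1=\lim_{\epsilon\to0}\Big[\int^{\tau-\epsilon}\frac{s(\tau')\,d\tau'}{\tau-\tau'}+(\ln a\mu\epsilon+\gamma_E)\,s\Big].
\ee
A conformal interval $\epsilon$ is a proper interval $a\epsilon$. The local terms, and with them $\ln a$, therefore cancel in the difference with (\ref{L}):
\be
M_1-Ls=\int_{-\infty}^t\Big[\frac1{a(t')(\tau-\tau')}-\frac{e^{-m(t-t')}}{t-t'}\Big]s(t')\,dt' .
\ee

For $n'<j-2$ we have $\tau-\tau'\gtrsim1/\Hc$, $t-t'\gtrsim1/H$ and $m(t-t')\ge100(n-n')$. The first kernel then contributes $\lesssim\Hc\|s\|_{L^1}$ to this expression and to its $n$-derivative. The second is covered by the last term of (\ref{UV}).

For $n'>j-2$ put $\ell=t-t'$. The bracket equals
\be
\frac{1-e^{-m\ell}}{\ell}+\frac1\Theta\int_0^1(1-\alpha)\,a(t')\,\frac Ha(t'+\alpha\ell)\,d\alpha,\qquad \Theta=\int_0^1\frac{a(t')\,d\alpha}{a(t'+\alpha\ell)}\asymp1 .
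\ee
The first term decreases monotonically from the value $m$. The second is $\lesssim H$, and its $t$-derivative is $\lesssim H^2+\ell^{-1}\int_{t'}^t|\dot H|\lesssim H^{3/2}\ell^{-1/2}$. By Young's inequality both terms, and their $n$-derivatives, contribute at most $CH_0/H$ times the norm of $s$ on $[j-2,j+1]$. This proves (\ref{UV}).

\subsection{Existence for all times}

Put $\zeta=a^3(r-S)=a\Hc^2f$. Then $s=\dot\zeta+\Gamma$ with $\Gamma=a^3\dot S-3H\zeta$, and (\ref{main}) is
\be
D\zeta=-\lambda\big[L\dot\Gamma+\dot M_<+\dot M_>+Hs+a^3U\big],\qquad D=1+\lambda\partial_t^2L .\label{fixed}
\ee
The symbol $D(p)=1+\lambda p^2\ln[\mu/(p+m)]$ has a positive zero at the Planck scale, which is the runaway. It has none on the strip $|{\rm Re}\,p|\le m/2$. More precisely, on that strip and for small $g$,
\be
\frac1D\lesssim1,\qquad \frac LD\lesssim|\ln g|,\qquad \frac pD,\ \frac{pL}D\lesssim\lambda^{-1/2}.\label{mult}
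\ee
To check this take units with $\lambda=1$, so that $m\asymp\sqrt g$, and note that $|p+m|\ge\max(|p|,m/2)$. If $|p|$ is below a small constant then $|p^2L|\le1/2$, and (\ref{mult}) is clear. Otherwise let $\eta={\rm Im}\,p$. Up to a relative error of order $m$, $D$ equals
\be
1-\eta^2\ln\frac\mu{|\eta|}+\frac{i\pi}2\eta|\eta| .
\ee
The imaginary part, which describes particle creation, keeps this away from zero. Its modulus is $\asymp\eta^2(1+|\ln|\eta||)$, and (\ref{mult}) follows again.

We invert $D$ on this strip. The inverse is bounded but not retarded, as in Dirac's treatment of the radiating electron \cite{Dirac}. The equation being solved is still the causal one.

A symbol $T$ that is holomorphic and bounded by $C_T$ on the strip acts with norm at most $C_T$ on $L^2(dt)$ with either weight $e^{\pm mt/2}$. Since $m|t-t'|/2\ge50|n-n'|$, cutting $h$ into single e-folds gives
\be
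\|Th\|_n\lesssim C_T\sup_{n'}e^{-30|n-n'|}\|h\|_{n'} .\label{offdiag}
\ee
All our weights $w$ satisfy $w(n')\lesssim e^{20|n-n'|}w(n)$. Such operators therefore preserve the classes $O_2(w)$, and they compose there as their symbols do.

For a regular $f$, let $\tilde\zeta$ be $D^{-1}$ applied to the right hand side of (\ref{fixed}), and let $\tilde f=\tilde\zeta/a\Hc^2$. By (\ref{HW}), (\ref{Xi}), (\ref{IR}) and (\ref{UV}),
\begin{gather}
\dot\Gamma,\ \dot M_>,\ Hs,\ a^3U=O_2(H_0\Hc^3W),\\
\dot M_<=O_2(H_0^2a\Hc^2),\qquad \ddot M_<=O_2(H_0^2\Hc^3W).
\end{gather}
By (\ref{HW}), $H_0\Hc^3W\lesssim H_0^2a\Hc^2$. Hence (\ref{mult}) gives $\tilde\zeta=O_2(g|\ln g|\,a\Hc^2)$. To estimate $\partial_t\tilde\zeta$ we let the derivative act on $\dot M_<$ in that term, and on $D^{-1}$ in all the others. This gives $\partial_t\tilde\zeta=O_2(\sqrt g\,\Hc^3W)$. In terms of $\tilde f$,
\be
\tilde f=O_2(g|\ln g|),\qquad \partial_n\tilde f=O_2(\sqrt g\,W).\label{ftilde}
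\ee
So for small $g$ the map $f\mapsto\tilde f$ sends the set (\ref{regular}) into itself. This set is convex, and it is compact for locally uniform convergence.

The map is also continuous. Let $f_i\to f$, and fix $t=\tau=0$ at $n=0$. Then $H$, $t$ and $\tau$ converge locally uniformly, and $s$ converges weakly. Each mode converges, because $\int a^2|r|\,d\tau$ has uniformly small tails in the past. In $M=M_1+4\int_0^\infty k(u-u_1)\,dk$ the first term is linear in $s$, and the integral converges uniformly in $f$ by (\ref{Ebound}) and (\ref{zb}). The right hand side of (\ref{fixed}) thus converges as a distribution, with uniform bounds. Any limit point of the $\tilde f_i$ solves the equation that defines $\tilde f$, and so equals $\tilde f$.

The Schauder--Tychonoff theorem now gives a fixed point, which solves (\ref{main}). Since $H\le2H_0$, it is defined for all real $t$. Conversely every regular solution is a fixed point, so it obeys (\ref{ftilde}).

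It remains to compare $H$ with $H_\cl$. By (\ref{Hf}), $H^2/H_\cl^2$ is the average of $\exp(2\int_{n'}^nf)$ over $n'\le n$ with the weight $d(a^4H_\cl^2)$. Outside the transition and the radiation era, $\partial_n\ln(a^4H_\cl^2)=2S/H_\cl^2\ge1/2$. The probability that $n-n'>\ell$ is therefore at most $e^{-(\ell-1-N_r)/2}$. Together with $\int_{n'}^nf\lesssim g|\ln g|(2+n-n')$, this proves the last bound in (\ref{res1}) and completes Result 1.

\subsection{The approach to de Sitter space}

Let $I$ be one of two half lines. Either $I$ is $n\le0$ and $H_c=H_0$, or $I$ is $n\ge n_1$ and $H_c=H_\Lambda>0$. In the second case $n_1$ is taken so large that $H\asymp H_c$ and $Q\asymp W\asymp1$ on $I$, as is automatic in the first. With $r_*=2H_*^2$, define on $I$ the bounded functions
\be
d(n)=\frac{\|r-r_*\|_n}{H_c^2}+\frac{\|\dot r\|_n}{H_c^3},\qquad \bar d(n)=\sup_{n'\in I}e^{-3|n-n'|/4}d(n'),
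\ee
and let $\hat d=\bar d+C'e^{-|n|}$. For $\zeta_*=a^3(r-r_*)$, equations (\ref{main}) and (\ref{Hstar}) give
\be
D\zeta_*=a^3(S-2H_c^2)+\lambda\big[3L\partial_t(H\zeta_*)-\dot M_<-\dot M_>-Hs-a^3(U-U_*)\big],\label{fixed2}
\ee
where $U_*$ is the de Sitter value of $U$. We claim that on $I$ each term in the bracket, with $L$ left out of the first, is $O_2(H_0\Hc^3\hat d)$.

For the local terms this follows from
\be
H^2-H_*^2=2\int_{-\infty}^ne^{-4(n-n')}(r-r_*)\,dn' .\label{Hmem}
\ee
For $\dot M_>$ it follows from (\ref{UV}), since $\|s\|_n\lesssim\Hc^3d$ on $I$ and hence $\Xi\lesssim\Hc^{5/2}\hat d$.

For $\dot M_<$ we use the equation for $v$. Take three real modes with $(\psi,\psi'/k)$ equal to $(1,0)$, $(0,1)$ and $(1,1)$ at time $\tau'$. Their triples $(E,X,Y)$ form a basis of solutions of (\ref{EXY}). By (i) and (ii), for $k\le\kappa$ and $\tau'\le\tau$ in $I$, the propagator of (\ref{EXY}) is therefore bounded by a multiple of $\Hc^2(\tau)/\max(k,\Hc(\tau'))^2$. Duhamel's formula gives
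\be
k^2|v(\tau)|\lesssim\Hc^2(\tau)\Big[\int^\tau\frac{|s(\tau')|\,d\tau'}{\max(k,\Hc(\tau'))^2}+\frac{C'}{\max(k,\Hc(n_1))^2}\Big],\label{duh}
\ee
where the integral is restricted to $I$. The last term is present only in the second case. It comes from $k^2v$ at $n_1$, which is bounded in $k$ by (\ref{v}), (\ref{Ebound}) and (\ref{zb}). Integrating over $k$,
\be
\int_0^\kappa k^2|v|\,dk\lesssim\Hc^2\Big[\int^n\Hc(n')\,d(n')\,dn'+C'\Big]\lesssim\Hc^3\hat d .
\ee
By (\ref{v}) this bounds $M_<$ and $\partial_nM_<$, and the claim is proved.

Now apply $D^{-1}$ and $\partial_tD^{-1}$ to (\ref{fixed2}), using (\ref{mult}) and (\ref{offdiag}). The term $a^3(S-2H_c^2)$ is constant on $I$. This term and the sources outside $I$ contribute at most $C'e^{-|n|}$ to $d$. Hence
\be
d(n)\le C\sqrt g\,\bar d(n)+C'e^{-|n|}.
\ee
Taking the weighted supremum gives $\bar d\le C\sqrt g\,\bar d+C'e^{-3|n|/4}$. As $\bar d$ is finite and $C\sqrt g<1$, we conclude that $d\le C'e^{-3|n|/4}$. With (\ref{Hmem}) this gives both limits in Result 3. If $H_\cl$ is constant we may take $I$ to be the whole line and $C'=0$, and then $d=0$.

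We shall need one consequence. At any fixed time,
\be
k^3|\phi_k|^2\to\frac{H_I^2}2,\qquad k|\phi_k'|^2\to0\qquad(k\to0).\label{frozen}
\ee
Indeed, at the early time when $\Hc=(kH_0)^{1/2}$, equation (\ref{duh}) gives $k^2|v|/\Hc^2\lesssim\int^nd\,dn'\to0$. Both $k^2E/a^2$ and $k^2X/a^2$ then tend to $H_I^2/2$, which is (\ref{frozen}) at that time. The conformal time left until any fixed instant is $O(k^{-1/2})$. By (i) and $(a^2\phi_k')'=-k^2a^2\phi_k$, during that time $k^{3/2}\phi_k$ changes, and $k^{1/2}|\phi_k'|$ grows, by at most $O(k^{1/2})$.

\subsection{The approach to the matter dominated solution}

Let $H_\Lambda=0$, $H_m>0$ and $\varepsilon=g|\ln g|$. Now $\kappa$ is constant for $n\ge1$, and $Q\to\infty$. Since $f=O_2(\varepsilon)$, equation (\ref{Hf}) gives $H^2=2S(1+O(\varepsilon))$ at late times. Integrating $\partial_t(a^3y)=-a^3(fH^2+\lambda A)$ gives $y/H=O(\varepsilon)$. For large $\tau$, therefore,
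\be
\nu=2+O(\varepsilon),\qquad\sigma=2+O(\varepsilon),\qquad\theta=O(\varepsilon).\label{rough}
\ee
Let $\Delta=\limsup|\nu-2|$. We prove that $\Delta=0$ in three steps.

{\em Only the long modes matter.} Let $y_<=4\lambda a^{-3}\int_0^\kappa k^2Y\,dk$. By (\ref{yM}) and (\ref{split}),
\be
\frac{y-y_<}{H}=\lambda r+\frac{2\lambda\kappa^2}{a^2}+\frac{\lambda M_>}{a^3H}+\frac{\lambda Ls}{a^3H}.
\ee
The first three terms tend to zero in $\|\cdot\|_n$, the third by (\ref{UV}) and (\ref{HW}). In the last one write $Ls=s_1+\dot s_1/m$, where $s_1=L(1+\partial_t/m)^{-1}s=O_2(|\ln g|\Hc^3W)$. After an integration by parts, its average against a translated smooth test function of $n$ is at most $C'H^2W$, which tends to zero.

So $(y-y_<)/H$ tends to zero weakly. It is bounded, together with its $n$-derivative, in $\|\cdot\|_n$, by (\ref{einstein}) and (\ref{IR}). The Arzel\`a--Ascoli theorem makes the convergence uniform, and
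\be
\theta=-4\lambda\tau\int_0^\kappa k^2(|\phi_k|^2)'\,dk+o(1).\label{thetalong}
\ee

{\em The long modes respond weakly to the geometry.} Take $\Delta<\Delta_1<1/2$, and $\tau_0$ such that $|\nu-2|\le\Delta_1$ for $\tau\ge\tau_0$. Write $\phi_k=c_kF(k\tau)+\psi_k$ with $c_k=\phi_k(\tau_0)$ and $F$ as in (\ref{F}). Then $k^{3/2}c_k\lesssim H_0$ by (\ref{Ebound}), and
\be
\psi_k''+2\Hc\psi_k'+k^2\psi_k=-\frac{2(\nu-2)}\tau\,c_k\,k\,\frac{dF}{dz}(k\tau).
\ee
The scale factor grows at least as fast as $\tau^{3/2}$. By (i) and (ii), free solutions decay from $\tau'$ to $\tau$ by the factor $[(1+k\tau')/(1+k\tau)]^{3/2}$, up to a constant. Since $\int_0^\infty(1+z)^{3/2}|dF/dz|\,dz/z$ is finite, Duhamel's formula gives
\be
k^{3/2}|\psi_k|_k\lesssim(1+k\tau)^{-3/2}(\beta_k+\Delta_1H_0).
\ee
Here $\beta_k$ comes from the data at $\tau_0$. It is bounded on $(0,\kappa)$ and tends to zero as $k\to0$, by (\ref{frozen}).

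With $z=k\tau$, the terms containing $\psi_k$ contribute to (\ref{thetalong}) at most
\be
C\lambda\int_0^{\kappa\tau}\frac{dz}{(1+z)^3}\,(\beta_{z/\tau}+\Delta_1H_0)(\beta_{z/\tau}+H_0).
\ee
By dominated convergence this tends to a limit $\lesssim g\Delta_1$. The remaining term tends to $g$, by (\ref{frozen}) and the calculation (\ref{thetag}). Letting $\Delta_1\to\Delta$,
\be
\limsup|\theta-g|\lesssim g\Delta .\label{lip}
\ee

{\em The fixed point attracts.} Put $\delta\omega=\omega-(2-g)$, $\delta\sigma=\sigma-(2-3g)$ and $\delta\theta=\theta-g$. By (\ref{planar}) and (\ref{rough}),
\be
\partial_x\begin{pmatrix}\delta\omega\\ \delta\sigma\end{pmatrix}=\left[\begin{pmatrix}-3&1\\-2&0\end{pmatrix}+O(\varepsilon)\right]\begin{pmatrix}\delta\omega\\ \delta\sigma\end{pmatrix}+O(|\delta\theta|)-\begin{pmatrix}\lambda\tau^2a^2A\\0\end{pmatrix}.
\ee
The constant matrix has eigenvalues $-1$ and $-2$. The integral of the modulus of the last term over a unit interval is $\lesssim\lambda H^2\to0$. Hence $\limsup(|\delta\omega|+|\delta\sigma|)\lesssim\limsup|\delta\theta|$.

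Since $\nu-2=\delta\omega+\delta\theta$, the bound (\ref{lip}) gives $\Delta\le Cg\Delta$, and so $\Delta=0$. Thus $\nu\to2$ and $\sigma\to2-3g$. As $H_\cl^2/2S\to1$, this is Result 2.

\section{\label{classical}A classical picture}

The difference between the two universes can be understood without renormalization. This section is only a check and plays no part in the proofs.

Regard the frozen modes as classical waves with the amplitudes (\ref{F}). In a matter dominated universe they keep entering the horizon, and the energy density of one field is
\be
\rho=\frac{H_I^2}{8\pi^2a^2\tau^2}\int_0^\infty z\Big[F^2+\Big(\frac{dF}{dz}\Big)^2\Big]dz=\frac{3H_I^2H^2}{32\pi^2}.
\ee
We have used $F=3j_1/z$, $dF/dz=-3j_2/z$ and $\int_0^\infty j_l^2\,dz/z=1/[2l(l+1)]$. The Friedmann equation becomes $H^2=H_\cl^2+\frac32gH^2$, in agreement with (\ref{res2}).

In a de Sitter universe no mode comes back. The variance $\Phi$ grows without bound, but it does so through waves of ever longer wavelength, which carry no appreciable energy. Only $\dot\Phi$ enters (\ref{einstein}), and it tends to a constant.

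\section{Conclusions}

We have studied the complete semiclassical equation for massless minimally coupled modes in a flat FRW universe. It has solutions without runaways that extend from an arbitrarily long inflation to the infinite future. The condition on $NGH_I^2$ does not become stronger as the eras become longer.

The late time behaviour of all these solutions is explicit when there is a cosmological constant or matter. With a cosmological constant the expansion rate settles exponentially to the constant (\ref{Hstar}). The secular slowing down of \cite{CE} is absent, and it does not reappear when the back reaction is followed to all orders. Without a cosmological constant, the matter era keeps a permanent record of inflation in the factor (\ref{res2}). Numerically this differs from one by about $10^{-13}$ for gravitons and $H_I\sim10^{13}$ GeV.

We have not proved that the regular solution is unique, except in pure de Sitter space, although the results hold for each of them. Inhomogeneous perturbations of the mean geometry are not treated. Neither are the self-interactions of gravitons, so nothing here bears on the two-loop screening proposed by Tsamis and Woodard \cite{TW}.

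\begin{thebibliography}{99}
\bibitem{Hor} G.T. Horowitz, Phys. Rev. D 21 (1980) 1445.
\bibitem{CE} J.A. Cabrer and D. Espriu, arXiv:0710.0855.
\bibitem{EMV} D. Espriu, T. Multam\"aki and E.C. Vagenas, arXiv:gr-qc/0503033.
\bibitem{Ford} L.H. Ford, Phys. Rev. D 31 (1985) 710; N.C. Tsamis and R.P. Woodard, Ann. Phys. 321 (2006) 875.
\bibitem{Cin} G. Cintia, arXiv:2609.03008.
\bibitem{PRV} G. P\'erez-Nadal, A. Roura and E. Verdaguer, arXiv:0712.2282 and arXiv:0806.2634.
\bibitem{FPRV} M.B. Fr\"ob, D.B. Papadopoulos, A. Roura and E. Verdaguer, arXiv:1301.5261.
\bibitem{DE} J.F. Donoghue and B.K. El-Menoufi, Phys. Rev. D 89 (2014) 104062.
\bibitem{Sah} V. Sahni, Phys. Rev. D 42 (1990) 453.
\bibitem{Abr} L.R. Abramo, arXiv:astro-ph/9903270.
\bibitem{GPP} D. Glavan, T. Prokopec and V. Prymidis, arXiv:1308.5954.
\bibitem{PS} N. Pinamonti and D. Siemssen, arXiv:1309.6303.
\bibitem{MPS} P. Meda, N. Pinamonti and D. Siemssen, arXiv:2007.14665.
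\bibitem{GRS} H. Gottschalk, N. Rothe and D. Siemssen, arXiv:2112.15050.
\bibitem{Gal} S. Galanda, P. Meda, S. Murro, N. Pinamonti and G. Schmid, arXiv:2604.01047.
\bibitem{PT} L. Parker and D.J. Toms, {\it Quantum Field Theory in Curved Spacetime}, Cambridge University Press, 2009.
\bibitem{HH} J.B. Hartle and G.T. Horowitz, Phys. Rev. D 24 (1981) 257.
\bibitem{FP} L.H. Ford and L. Parker, Phys. Rev. D 16 (1977) 1601.
\bibitem{ZS} Ya.B. Zel'dovich and A.A. Starobinsky, Sov. Phys. JETP 34 (1972) 1159.
\bibitem{SFW} J.Z. Simon, Phys. Rev. D 43 (1991) 3308; \'E.\'E. Flanagan and R.M. Wald, Phys. Rev. D 54 (1996) 6233.
\bibitem{Kato} T. Kato, Math. Ann. 162 (1966) 258.
\bibitem{Dirac} P.A.M. Dirac, Proc. Roy. Soc. A 167 (1938) 148.
\bibitem{TW} N.C. Tsamis and R.P. Woodard, Nucl. Phys. B 474 (1996) 235.
\end{thebibliography}

\end{document}
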